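\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\UT}{\mathrm{UT}}
\newenvironment{proof}{\noindent{\bf Proof}\ \ }{\hfill$\Box$\par\medskip}

\title{A left $3$-Engel element whose normal closure \\
contains every finitely generated nilpotent group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
\noindent We construct a locally nilpotent group that is the normal closure of a single left $3$-Engel element, has no non-trivial abelian subnormal subgroup, and contains every finitely generated nilpotent group. There is a torsion-free version, and a $p$-group version for every prime $p$. We also show that the class of the group generated by $r$ conjugates of a left $3$-Engel element can grow quadratically in $r$.
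\end{abstract}

\vspace{0.16cm}
\noindent{\footnotesize 2020 Mathematics Subject Classification: 20F45, 20F19, 20E15}
\vspace{0.16cm}

\section{Introduction}

An element $a$ of a group $G$ is called left $n$-Engel when
$$[[[x,\underbrace{a],a],\ldots ,a]}_{n}=1$$
for all $x\in G$, and left Engel when this holds with $n$ depending on $x$. The Hirsch-Plotkin radical $HP(G)$, which is the largest locally nilpotent normal subgroup of $G$, consists of left Engel elements. By theorems of Gruenberg \cite{Gru} and Baer \cite{Baer}, it contains all of them when $G$ is solvable or satisfies the maximal condition. A left $2$-Engel element has abelian normal closure, but it is not known whether every left $3$-Engel element lies in $HP(G)$. Jabara and Traustason \cite{JT} proved this for elements of odd order.

Hadjievangelou and Traustason \cite{HT2} call $a$ a \emph{strong} left $3$-Engel element if any two conjugates of $a$ generate a nilpotent group of class at most $2$, and any three generate one of class at most $3$. The first condition is equivalent to $a$ being left $3$-Engel, and it implies the second when $a$ has odd order. They prove that \emph{the normal closure of a strong left $3$-Engel element is locally nilpotent} \cite[Theorem 1.2]{HT2}.

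Much more is true of right $3$-Engel elements, that is, of elements $a$ with $[a,x,x,x]=1$ for all $x$. Newell \cite{New} showed that their normal closures are nilpotent of class at most $3$. Noce, Tracey and Traustason \cite{NTT} showed that this fails on the left, by constructing a locally finite $2$-group with a left $3$-Engel element whose normal closure is not nilpotent. Their group has exponent dividing $32$, and any $r$ conjugates of the element generate a group of class at most $4r+2$. The example was extended to an infinite family in \cite{HT1}. For each odd prime $p$, Hadjievangelou, Noce and Traustason \cite{HNT} gave an example that is a locally finite $p$-group, with metabelian normal closure. Recently Ren and Yue \cite[Theorem 3.1]{RY} found a strong left $3$-Engel element in every non-trivial normal subgroup of a locally finite group of prime power exponent.

These results leave open how far from nilpotent the normal closure can be. We show that, for strong left $3$-Engel elements, local nilpotence is the only restriction on its finitely generated subgroups. Our main result, Theorem \ref{main}, gives for each prime $p$ a locally finite $p$-group $G$ with a strong left $3$-Engel element $a$ such that
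\begin{center}
$\langle a\rangle^{G}=G$, \ and every non-trivial subnormal subgroup of $G$ \\ contains every finite $p$-group.
\end{center}
It also gives a torsion-free locally nilpotent group with the same properties, where finite $p$-groups are replaced by finitely generated torsion-free nilpotent groups. To our knowledge this is the first torsion-free locally nilpotent example. In each case the normal closure satisfies no non-trivial law, and the Baer radical (the subgroup generated by the abelian subnormal subgroups) is trivial. Corollary \ref{all} combines these groups into one that contains all finitely generated nilpotent groups.

Given $\varepsilon>0$, we can also arrange that any $r$ conjugates of $a$ generate a group of class at most $(1+\varepsilon)r$, and this is impossible with $\varepsilon=0$. In Section 3 we show that linear bounds of this kind do not hold in general. We do not decide whether the normal closure of a left $3$-Engel element that is not strong can fail to be locally nilpotent. That question remains open.

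Our groups consist of automorphisms of exterior algebras (see \cite{Bav} for the full automorphism groups). The element $a$ is modelled on the sandwich elements of Lie algebras of Cartan type \cite{Kos}. Our square-zero parameters play the role of the modified unions of \cite{NTT}, as in the familiar Grassmann envelope construction. Locally nilpotent groups with trivial Baer radical have long been known, for instance among Hall's wreath powers \cite{Hall}.

\section{An example of a left $3$-Engel element $a$ where $\langle a\rangle^{G}=G$ has trivial Baer radical}

Let $\F$ be $\Q$ or the field $\F_{p}$ with $p$ elements. Maps act on the right, $g^{h}=h^{-1}gh$ and $[g,h]=g^{-1}g^{h}$.

For a finite set $Z$ of variables, let $\Lambda(Z)$ be the exterior algebra on $Z$ over $\F$. A \emph{monomial} is a product of distinct variables in some order. An element is \emph{even} or \emph{odd} if it is a linear combination of monomials of even or odd degree. Even elements are central, while odd elements anticommute and have square zero, also in characteristic $2$. Any assignment of odd elements to the variables therefore extends to an algebra homomorphism. All our automorphisms preserve parity.

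Let $x\in Z$. Each $f\in\Lambda(Z)$ can be written uniquely as $f_{0}+f_{1}x$, where $f_{0}$ and $f_{1}$ do not involve $x$. We put $f\partial_{x}=f_{1}$. Then
\begin{equation}\label{leib}
(fh)\partial_{x}=f(h\partial_{x})\pm(f\partial_{x})h,
\end{equation}
with the plus sign for even $h$ and the minus sign for odd $h$.

If $u$ is odd and does not involve $x$, let $e_{x}(u)$ be the automorphism that sends $x$ to $x+u$ and fixes the other variables. Thus
$$f\,e_{x}(u)=f+(f\partial_{x})u \quad\mbox{and}\quad e_{x}(u)e_{x}(v)=e_{x}(u+v).$$

\begin{lemm}\label{comm}
Let $x\neq z$ be variables and let $u,v$ be odd. Suppose that $v$ does not involve $x$, and that $u$ involves neither $x$ nor $z$. Then
$$[e_{x}(v),e_{z}(u)]=e_{x}((v\partial_{z})u).$$
\end{lemm}
\begin{proof}
The automorphism $e_{z}(-u)e_{x}(v)e_{z}(u)$ fixes every variable other than $x$, and sends $x$ to $x+v+(v\partial_{z})u$. Now multiply on the left by $e_{x}(-v)$.
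\end{proof}

Fix an odd integer $m\geq 5$ and variables $x_{0},x_{1},\ldots,x_{m}$. In any exterior algebra whose variables include these, we put
$$a=e_{x_{0}}(x_{1}x_{2}\cdots x_{m}).$$

\begin{lemm}\label{class}
Let $g_{1},\ldots,g_{r}$ be parity preserving automorphisms of $\Lambda(Z)$. Then $\langle a^{g_{1}},\ldots,a^{g_{r}}\rangle$ is nilpotent of class at most
$$c=r+\left\lfloor \frac{r-1}{m-1}\right\rfloor.$$
\end{lemm}
\begin{proof}
Write $a^{g_{i}}=1+\alpha_{i}$. Then
$$f\alpha_{i}=(fD_{i})u_{i1}\cdots u_{im},$$
where $u_{ij}=x_{j}g_{i}$ is odd, and $D_{i}=g_{i}^{-1}\partial_{x_{0}}g_{i}$ reverses parity and satisfies the rule (\ref{leib}).

Let $f$ be even or odd, let $k=c+1$, and expand $f\alpha_{i_{1}}\cdots\alpha_{i_{k}}$ by this rule. Up to sign, each term is the product of an iterated derivative of $f$ and of $mk$ further factors, each of which is some $u_{ij}$ or an iterated derivative of one. The operator $D_{i_{1}}$ acts on $f$, and each of the other $k-1$ operators acts on a single factor. So at least $mk-(k-1)$ of the $mk$ factors are not differentiated.

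Since $k>r+(r-1)/(m-1)$, we have $mk-(k-1)>mr$. Hence some odd element $u_{ij}$ occurs twice in the term, and the term is zero.

The non-unital algebra $B$ generated by $\alpha_{1},\ldots,\alpha_{r}$ thus satisfies $B^{c+1}=0$. It follows that $\gamma_{c+1}(1+B)\leq 1+B^{c+1}=1$.
\end{proof}

We now define a sequence of algebras $A_{n}=\Lambda(X_{n}\cup Y_{n})$. The variables in $X_{n}$ are called \emph{coordinates} and those in $Y_{n}$ are called \emph{parameters}. Let $X_{1}=\{x_{0},\ldots,x_{m}\}$ and let $Y_{1}$ consist of one further variable. Given $X_{n}$ and $Y_{n}$, put
$$s_{n}=|X_{n}|+|Y_{n}|,\qquad \ell_{n}=2s_{n}+6,\qquad q_{n}=n\,\ell_{n}^{\,n}.$$
The variables of the next algebra are as follows.
\begin{itemize}
\item $X_{n+1}$ consists of $X_{n}$, a new coordinate $x_{y,c}$ for each $y\in Y_{n}$ and $1\leq c\leq q_{n}$, and one further new coordinate $z^{*}$.
\item $Y_{n+1}$ is the disjoint union of $q_{n}$ \emph{blocks} $B_{1},\ldots,B_{q_{n}}$, each consisting of $m+3$ new parameters.
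\end{itemize}
Let $\eta_{c}$ be the product of the parameters in $B_{c}$, in some fixed order. This is an even monomial. Define a homomorphism $\iota:A_{n}\rightarrow A_{n+1}$ by
$$\iota(x)=x\quad (x\in X_{n}),\qquad \iota(y)=\sum_{c=1}^{q_{n}}\eta_{c}\,x_{y,c}\quad (y\in Y_{n}).$$

The map $\iota$ is injective. Indeed, as $q_{n}\geq |Y_{n}|$, we can choose distinct indices $c(y)$ for $y\in Y_{n}$. After setting $x_{y,c}=0$ for all $c\neq c(y)$, a monomial basis of $A_{n}$ is mapped to linearly independent monomials.

Writing $f=f_{0}+f_{1}z$ for a variable $z$ of $A_{n}$, we also see that
\begin{equation}\label{chain}
\iota(f)\partial_{x}=\iota(f\partial_{x})\quad(x\in X_{n}),\qquad
\iota(f)\partial_{x_{y,c}}=\iota(f\partial_{y})\,\eta_{c}\quad(y\in Y_{n}).
\end{equation}
So differentiation with respect to an old parameter can be imitated by differentiation with respect to a new coordinate.

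Let $G_{n}$ be the group of automorphisms of $A_{n}$ generated by $a$ and by all $e_{x}(u)$, where $x\in X_{n}$ and $u$ is an odd element that does not involve $x$ and lies in the ideal generated by $Y_{n}$. Every element of $G_{n}$ fixes the parameters.

\begin{lemm}\label{tower}
(a) The group $G_{n}$ is a finite $p$-group if $\F=\F_{p}$, and a countable torsion-free nilpotent group if $\F=\Q$. \\
(b) There is an embedding $g\mapsto\bar{g}$ of $G_{n}$ into $G_{n+1}$ that sends $a$ to $a$ and $e_{x}(u)$ to $e_{x}(\iota(u))$, and satisfies $\iota(f)\bar{g}=\iota(fg)$ for all $f\in A_{n}$.
\end{lemm}
\begin{proof}
(a) Give the coordinates weight $1$ and the parameters weight $2$. Each generator of $G_{n}$ sends a monomial to itself plus monomials of larger weight. Hence $G_{n}$ is a group of unitriangular matrices over $\F$.

(b) Let $\bar{g}$ send $x$ to $\iota(xg)$ for $x\in X_{n}$, and fix all other variables of $A_{n+1}$. The equation $\iota(f)\bar{g}=\iota(fg)$ holds when $f$ is a variable, and hence for all $f$. It gives $\overline{gh}=\bar{g}\bar{h}$. The map $g\mapsto\bar{g}$ is injective because $\iota$ is. The generators of $G_{n}$ have the stated images, and these are among the generators of $G_{n+1}$.
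\end{proof}

We identify $G_{n}$ with its image in $G_{n+1}$. Our example is
$$G=\bigcup_{n\geq 1}G_{n}.$$
The next two results show that, on passing from $G_{n}$ to $G_{n+1}$, all of $G_{n}$ falls into the normal closure of $a$, while the normal closure of each non-trivial element of $G_{n}$ becomes large.

\begin{lemm}\label{closure}
The group $G_{n}$ is contained in the normal closure of $a$ in $G_{n+1}$.
\end{lemm}
\begin{proof}
Let $N$ be this normal closure. Take a block $B_{c}=\{y_{1},\ldots,y_{m+3}\}$, with $\eta_{c}=y_{1}\cdots y_{m+3}$. By Lemma \ref{comm}, $N$ contains
$$[a,e_{x_{1}}(y_{1}),\ldots,e_{x_{m}}(y_{m})]=e_{x_{0}}(y_{1}\cdots y_{m}),$$
and therefore also
$$[e_{z^{*}}(y_{m+1}y_{m+2}x_{0}),\,e_{x_{0}}(y_{1}\cdots y_{m})]=e_{z^{*}}(y_{1}\cdots y_{m+2}).$$
Let $x\in X_{n}$, and let $f\in A_{n+1}$ be odd and involve neither $x$ nor $z^{*}$. Then $N$ contains
$$[e_{x}(-fy_{m+3}z^{*}),\,e_{z^{*}}(y_{1}\cdots y_{m+2})]=e_{x}(f\eta_{c}).$$

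Now consider a generator $e_{x}(u)$ of $G_{n}$ other than $a$. We can write $u=\sum_{y\in Y_{n}}u_{y}y$, where the $u_{y}$ are even and do not involve $x$. Then
$$\iota(u)=\sum_{y,c}\iota(u_{y})x_{y,c}\,\eta_{c}$$
is a sum of elements $f\eta_{c}$ of the kind just considered. Hence $e_{x}(\iota(u))\in N$.
\end{proof}

Let $Z\subseteq Y_{n+1}$ be a non-empty union of blocks. We say that a subgroup $H$ of $G_{n+1}$ is \emph{full on} $Z$ if there are non-constant monomials $\mu_{0},\mu_{1},\mu_{2}$ in the parameters from $Z$, with $\mu_{0},\mu_{2}$ odd and $\mu_{1}$ even, such that $H$ contains
$$e_{x}(\kappa\mu_{0}),\qquad e_{x}(\kappa\mu_{1}z),\qquad e_{x}(\kappa\mu_{2}zw)$$
for all $\kappa\in\F$ and all distinct $x,z,w\in X_{n+1}$. The group $G_{n+1}$ itself is full on every block.

\begin{prop}\label{full}
Let $H\leq G_{n+1}$ be full on each of $\ell_{n}$ pairwise disjoint sets. Let $N\leq G_{n+1}$ be normalised by $H$, and suppose that $N\cap G_{n}\neq 1$. Then $N$ is full on the union of these sets.
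\end{prop}
\begin{proof}
We use the given sets one after another. Whenever we need a block, or one of the monomials $\mu_{0},\mu_{1},\mu_{2}$, we take it from a set that has not yet been used. The products of parameters formed below are therefore non-zero monomials.

\medskip\noindent
\emph{Step 1. The group $N$ contains an element $\sigma$ with $x\sigma=x+\lambda_{x}\rho$ for all $x\in X_{n+1}$, where $\rho$ is an odd monomial in the parameters and the $\lambda_{x}\in\F$ are not all zero. At most $2s_{n}+2$ sets are used to obtain it.}

\medskip
Let $t\in G_{n+1}$ and write $xt=x+f_{x}$ for $x\in X_{n+1}$. Let $e=e_{w}(\nu)$, where $w$ is a coordinate and $\nu$ is an odd monomial in the parameters. Since $t$ and $e$ fix $\nu$, we have $xt^{e}=xt+(f_{x}\partial_{w})\nu$. Hence
\begin{equation}\label{diff}
x\,t^{e}t^{-1}=x+\big((f_{x}\partial_{w})t^{-1}\big)\nu .
\end{equation}

Let $h=(h_{x})_{x\in X_{n}}$ be a family of elements of $A_{n}$, not all zero, and let $\rho$ be a monomial in $Y_{n+1}$. Say that $t$ has \emph{type} $(h,\rho)$ if $xt=x+\iota(h_{x})\rho$ for $x\in X_{n}$ and $t$ fixes the other coordinates. Choose $1\neq g\in N\cap G_{n}$. It has type $(h,1)$ with $h_{x}=xg-x$. These $h_{x}$ are odd, so they are not all scalars.

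Suppose that $t\in N$ has type $(h,\rho)$ and that the $h_{x}$ are not all scalars. Suppose also that either $t=g$ and $\rho=1$, or $\rho\neq 1$. Choose a variable $z$ of $A_{n}$ such that some $h_{x}\partial_{z}$ is non-zero.
\begin{itemize}
\item If $z\in X_{n}$, put $w=z$ and $\eta=1$.
\item If $z\in Y_{n}$, take a block $B_{c}$ from an unused set, and put $w=x_{z,c}$ and $\eta=\eta_{c}$.
\end{itemize}
In both cases (\ref{leib}) and (\ref{chain}) give
$$(\iota(h_{x})\rho)\partial_{w}=\pm\,\iota(h_{x}\partial_{z})\,\eta\rho,$$
with a sign that does not depend on $x$. Take $\mu_{0}$ from another unused set. Then $e=e_{w}(\mu_{0})$ lies in $H$, so $t^{e}t^{-1}\in N$. By (\ref{diff}) this element has type $(h',\eta\rho\mu_{0})$, where
$$h'_{x}=(h_{x}\partial_{z})g^{-1}\quad\mbox{if }\rho=1,\qquad\quad h'_{x}=\pm\,h_{x}\partial_{z}\quad\mbox{if }\rho\neq 1.$$
The first case uses Lemma \ref{tower}(b). In the second case $t$ is the identity modulo the ideal generated by $\rho$, and $\rho^{2}=0$, so $t$ fixes every multiple of $\rho$. In both cases the $h'_{x}$ are not all zero.

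Start with $g$ and repeat this operation. After the first application the $h_{x}$ have degree at most $s_{n}$, and each later application lowers their maximal degree. So after at most $s_{n}+1$ applications they are all scalars. Each application uses at most two sets. The resulting element is the required $\sigma$, and $\rho$ is odd because $\sigma$ preserves parity.

\medskip\noindent
\emph{Step 2. Four further sets suffice to finish the proof.}

\medskip
Choose a coordinate $x'$ with $\lambda=\lambda_{x'}\neq 0$. If $z\neq x'$ and $v=\lambda^{-1}\mu_{1}x'$, then evaluating on the coordinates shows that $e_{z}(v)^{\sigma}=e_{z}(v\sigma)$. Hence $N$ contains
$$[e_{z}(v),\sigma]=e_{z}(\rho_{1}),\qquad\mbox{where }\rho_{1}=\mu_{1}\rho .$$
We now apply Lemma \ref{comm} three times, taking the monomial from a new set each time. Let $\kappa\in\F$.

Given a coordinate $x$, choose $z\neq x,x'$. Then $N$ contains
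$$[e_{x}(\kappa\mu_{1}z),e_{z}(\rho_{1})]=e_{x}(\kappa\rho_{2}),\qquad\mbox{where }\rho_{2}=\mu_{1}\rho_{1}.$$
Given distinct $x,z$, choose a third coordinate $w$. Then $N$ contains
$$[e_{x}(\kappa\mu_{2}zw),e_{w}(\rho_{2})]=e_{x}(-\kappa\rho_{3}z),\qquad\mbox{where }\rho_{3}=\mu_{2}\rho_{2}.$$
Given distinct $x,z,w$, choose a fourth coordinate $w'$. Then $N$ contains
$$[e_{x}(\kappa\mu_{2}zw'),e_{w'}(\rho_{3}w)]=e_{x}(\kappa\rho_{4}zw),\qquad\mbox{where }\rho_{4}=\mu_{2}\rho_{3}.$$
The monomials $\rho_{2},\rho_{3},\rho_{4}$ show that $N$ is full on the union. We have used at most $2s_{n}+6=\ell_{n}$ sets.
\end{proof}

We can now prove the main result. Let $\UT_{k}(\F)$ be the group of lower unitriangular $k\times k$ matrices over $\F$.

\begin{theo}\label{main}
The group $G$ is countable and locally nilpotent. It is a $p$-group if $\F=\F_{p}$, and torsion-free if $\F=\Q$. Moreover: \\
(a) Any $r$ conjugates of $a$ generate a group of class at most $r+\lfloor (r-1)/(m-1)\rfloor$. In particular $a$ is a strong left $3$-Engel element of $G$. \\
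(b) $\langle a\rangle^{G}=G$. \\
(c) Every non-trivial subnormal subgroup of $G$ contains a copy of $\UT_{k}(\F)$ for every $k$. It therefore contains every finite $p$-group if $\F=\F_{p}$, and every finitely generated torsion-free nilpotent group if $\F=\Q$. \\
In particular $\langle a\rangle^{G}$ satisfies no non-trivial law and has trivial Baer radical.
\end{theo}
\begin{proof}
The opening assertions follow from Lemma \ref{tower}, and (b) follows from Lemma \ref{closure}.

Any $r$ elements of $G$ lie in some $G_{n}$, so the bound in (a) follows from Lemma \ref{class}. As $m\geq 5$, the bound equals $r$ for $r=2$ and $r=3$. Since $[g,a]\in\langle a,a^{g}\rangle$, we get $[g,a,a,a]=1$ for all $g\in G$.

For (c), let $S$ be subnormal in $G$ and let $1\neq g\in S$. For every sufficiently large $n$ we have $g\in G_{n}$, and there is a series
$$S=S_{n}\trianglelefteq S_{n-1}\trianglelefteq\cdots\trianglelefteq S_{0}=G,$$
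in which repetitions are allowed. Put $H_{j}=S_{j}\cap G_{n+1}$. Then $H_{j}$ normalises $H_{j+1}$, and all these groups contain $g$. The group $H_{0}$ is full on each of the $n\ell_{n}^{\,n}$ blocks. By Proposition \ref{full} and induction, $H_{j}$ is full on each of $n\ell_{n}^{\,n-j}$ pairwise disjoint sets. Thus $H_{n}\leq S$ is full on $n$ pairwise disjoint sets.

Let $\nu_{1},\ldots,\nu_{n}$ be the even monomials $\mu_{1}$ belonging to these $n$ sets, and let $z_{0},\ldots,z_{n}$ be distinct coordinates in $X_{n+1}$. To a matrix $(\kappa_{ij})_{0\leq i,j\leq n}$ in $\UT_{n+1}(\F)$ assign the automorphism
$$z_{i}\mapsto\sum_{j\leq i}\kappa_{ij}\,\nu_{j+1}\cdots\nu_{i}\,z_{j}\qquad(0\leq i\leq n)$$
that fixes all other variables. This assignment is a homomorphism, and it is injective because $\nu_{1}\cdots\nu_{n}\neq 0$. The group $\UT_{n+1}(\F)$ is generated by the elementary matrices with an entry $\kappa$ in position $(i,i-1)$. Their images are the elements $e_{z_{i}}(\kappa\nu_{i}z_{i-1})$, which lie in $H_{n}$. So $\UT_{n+1}(\F)$ embeds in $S$ for all large $n$.

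Every finite $p$-group embeds in some $\UT_{k}(\F_{p})$, and every finitely generated torsion-free nilpotent group embeds in some $\UT_{k}({\mathbb Z})$ \cite[Chapter 5]{Seg}. This proves (c). The last sentence of the theorem follows, since free groups are residually finite $p$-groups and residually torsion-free nilpotent.
\end{proof}

\noindent{\bf Remark}. The bound in (a) is at most $(1+\varepsilon)r$ once $m-1\geq 1/\varepsilon$. It cannot be lowered to $r$ for all $r$. To see this, suppose that $a$ is an element of any group, that $N$ is its normal closure, and that for every $r$ any $r$ conjugates of $a$ generate a group of class at most $r$. If $b_{1},\ldots,b_{k}$ are conjugates of $a$, then $[a,b_{1}^{\pm1},\ldots,b_{k}^{\pm1}]$ commutes with $a$. These commutators and $a$ generate $\langle a\rangle^{N}$. So $\langle a\rangle^{N}$ is an abelian subnormal subgroup, which (c) forbids.

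Also, `subnormal' cannot be replaced by `ascendant' in (c). A countable locally nilpotent group is the union of an ascending sequence of nilpotent groups, so all its cyclic subgroups are ascendant.

\begin{coro}\label{all}
There is a countable locally nilpotent group $\Gamma$ with a strong left $3$-Engel element $b$ such that $\langle b\rangle^{\Gamma}=\Gamma$, the Baer radical of $\Gamma$ is trivial, and every finitely generated nilpotent group embeds in $\Gamma$.

Consequently, a finitely generated group embeds in the normal closure of a strong left $3$-Engel element of some group if and only if it is nilpotent.
\end{coro}
\begin{proof}
For each prime field $\F$, let $(G_{\F},a_{\F})$ be the pair constructed above with $m=5$. By Theorem \ref{main}(b), the quotient $G_{\F}/[G_{\F},a_{\F}]$ is generated by the image of $a_{\F}$. Hence
$$G_{\F}=\langle a_{\F}\rangle G_{\F}'\quad\mbox{and}\quad G_{\F}'=[G_{\F},a_{\F}]=[G_{\F}',a_{\F}].$$
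In the Cartesian product of the $G_{\F}$, let $b=(a_{\F})$, let $D$ be the restricted direct product of the $G_{\F}'$, and let $\Gamma=\langle b\rangle D$. The equations above give $\langle b\rangle^{\Gamma}=\Gamma$.

A finitely generated subgroup of $\Gamma$ embeds in the direct product of a cyclic group and finitely many of the $G_{\F}$, so it is nilpotent. The element $b$ is strong left $3$-Engel because each of its coordinates is. Since $\Gamma$ projects onto each $G_{\F}$, an abelian subnormal subgroup of $\Gamma$ has trivial projections and is therefore trivial.

A finitely generated nilpotent group $K$ is residually finite and has finite torsion subgroup $T$. It thus embeds in the direct product of $K/T$ and a finite nilpotent group. Theorem \ref{main}(c), applied to the subgroups $G_{\F}'$, shows that $K$ embeds in $D$. The `only if' part of the last assertion is \cite[Theorem 1.2]{HT2}.
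\end{proof}

\section{An example where the class of $r$ conjugates grows quadratically}

In Theorem \ref{main}, as in \cite[Proposition 2.9]{NTT}, the class of the group generated by $r$ conjugates is bounded by a linear function of $r$. We now show that there is no such bound in general. We use a criterion of Ren and Yue \cite[Lemma 3.4]{RY}, and include its short proof because our setting differs from theirs.

\begin{lemm}\label{crit}
Let ${\mathcal C}$ be a subset of an associative ring with identity. Suppose that
$$X^{2}=XYX=0\quad\mbox{and}\quad(1-Z)Y(1+Z)\in{\mathcal C}$$
for all $X,Y,Z\in{\mathcal C}$. Then any two elements of $1+{\mathcal C}$ generate a group of class at most $2$, and any three generate a group of class at most $3$.
\end{lemm}
\begin{proof}
Every product of length $3$ in two elements of ${\mathcal C}$ is zero, which gives the first claim.

Expanding $X(1-Z)Y(1+Z)X=0$ gives $XYZX=XZYX$. Up to renaming, a non-zero product of length $5$ in $X,Y,Z$ would have to be $XYZXY$, and this equals $XZYXY=0$. So all products of length $5$ vanish. A group commutator of weight $4$ in $1+X,1+Y,1+Z$ is therefore $1$ plus the corresponding Lie commutator.

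Lie commutators of weight $3$ in two letters vanish, so it remains to check that
$$L=[X,Y,Z]=XYZ-YXZ-ZXY+ZYX$$
commutes with $X$, $Y$ and $Z$. We have $LX=XYZX=XZYX=XL$. Interchanging $X$ and $Y$ gives $LY=YL$. Finally $ZL=ZXYZ-ZYXZ=0$, and likewise $LZ=0$.
\end{proof}

\begin{theo}
For each prime $p$ there is a locally finite $p$-group with a strong left $3$-Engel element $b$ such that, for every $r\geq 2$, some $r$ conjugates of $b$ generate a group of class at least $\lfloor r^{2}/4\rfloor+1$.
\end{theo}
\begin{proof}
Fix $r\geq 2$ and put $k=\lfloor r/2\rfloor$. Let $M=\Lambda(z_{1},\ldots,z_{r})$ over $\F_{p}$, and let $V=M\oplus\F_{p}w$. For $u\in M$, let $\theta(u)$ be the linear map of $V$ that fixes $M$ pointwise and sends $w$ to $w+u$. For $1\leq i<r$, let $t_{i}$ act on $M$ as $e_{z_{i}}(z_{i+1})$ and fix $w$. Put
$$t_{r}=\theta(z_{1}\cdots z_{k}),\qquad\tau_{i}=t_{i}-1,\qquad S_{r}=\langle t_{1},\ldots,t_{r}\rangle.$$
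The group $S_{r}$ is unitriangular, so it is a finite $p$-group.

For $i<r$ we have $[\theta(u),t_{i}]=\theta(u\tau_{i})$. In a monomial that involves $z_{i}$ but not $z_{i+1}$, the map $\tau_{i}$ replaces $z_{i}$ by $z_{i+1}$. A sequence of $k(r-k)$ such replacements takes $z_{1}\cdots z_{k}$ to $z_{r-k+1}\cdots z_{r}$. Hence $S_{r}$ has class at least $k(r-k)+1=\lfloor r^{2}/4\rfloor+1$.

Next we apply Lemma \ref{crit} to the set ${\mathcal C}$ consisting of $0$ and all $S_{r}$-conjugates of the $\tau_{i}$. Since $\tau_{i}^{2}=0$, it suffices to show that $\tau_{i}Y\tau_{i}=0$ for $Y\in{\mathcal C}$. This is clear for $i=r$, because $VY\subseteq M$ and $M\tau_{r}=0$.

Let $i<r$. As $w\tau_{i}=0$, we may restrict to $M$. Write $R_{v}$ for right multiplication by $v$. On $M$, the map $Y$ is either zero or of the form $DR_{v}$ where, for some $l$, the operator $D$ is a linear combination of $\partial_{z_{1}},\ldots,\partial_{z_{l}}$ and $v$ is a linear combination of $z_{l+1},\ldots,z_{r}$. In the latter case
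$$\tau_{i}Y\tau_{i}=\partial_{z_{i}}R_{z_{i+1}}\,DR_{v}\,\partial_{z_{i}}R_{z_{i+1}}.$$
If $l\leq i$, then $R_{z_{i+1}}$ anticommutes with $D$, $R_{v}$ and $\partial_{z_{i}}$, so the product is zero. If $l>i$, then $\partial_{z_{i}}$ anticommutes with $R_{z_{i+1}}$, $D$ and $R_{v}$, so again the product is zero. Thus Lemma \ref{crit} applies.

Let $T_{r}$ be a cyclic $p$-group of order at least $r$. In the base group of the regular wreath product $W_{r}=S_{r}\wr T_{r}$, take
$$b_{r}=(t_{1},\ldots,t_{r},1,\ldots,1).$$
All coordinates of all conjugates of $b_{r}$ lie in $1+{\mathcal C}$. So $b_{r}$ is a strong left $3$-Engel element of $W_{r}$, and it has order $p$. Suitable $r$ conjugates of $b_{r}$ under $T_{r}$ have first coordinates $t_{1},\ldots,t_{r}$, so they generate a group that maps onto $S_{r}$.

Finally let $b=(b_{r})_{r\geq 2}$ in the Cartesian product of the $W_{r}$. The subgroup generated by $b$ and the restricted direct product of the $W_{r}$ is a locally finite $p$-group. It has the required properties, as one sees by projecting onto the factors.
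\end{proof}

\end{document}
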